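# A short self-contained proof of the classification of tilting and cotilting classes over commutative noetherian rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angeleri Hügel, Pospíšil, Šťovíček and Trlifaj classified the $n$-tilting and $n$-cotilting classes over a commutative noetherian ring by sequences of specialization closed subsets of its spectrum. We prove their theorem from the definitions, using only textbook homological algebra. The proof uses neither the finite type theorem for tilting modules nor the pure-injectivity of cotilting modules. The first is replaced by an argument with a single chain homotopy, and the second by a single cardinality estimate.

## 1. Introduction

Throughout, $R$ is a commutative noetherian ring and $n\ge1$. For a module or class of modules $X$, put
$$X^\perp=\{M:\operatorname{Ext}^{>0}(X,M)=0\},\qquad {}^\perp X=\{M:\operatorname{Ext}^{>0}(M,X)=0\}.$$

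A module $T$ is *$n$-tilting*, and $T^\perp$ is an *$n$-tilting class*, if:

- (T1) $\operatorname{pd}T\le n$;
- (T2) $T^{(I)}\in T^\perp$ for every set $I$;
- (T3) there is an exact sequence $0\to R\to T^0\to\dots\to T^r\to0$ with all $T^j\in\operatorname{Add}T$.

A module $C$ is *$n$-cotilting*, and ${}^\perp C$ is an *$n$-cotilting class*, if:

- (C1) $\operatorname{id}C\le n$;
- (C2) $C^I\in{}^\perp C$ for every set $I$;
- (C3) there is an exact sequence $0\to C_r\to\dots\to C_0\to W\to0$ with all $C_j\in\operatorname{Prod}C$ and $W$ an injective cogenerator.

A *characteristic sequence* is a chain $Y_1\supseteq\dots\supseteq Y_n$ of specialization closed subsets of $\operatorname{Spec}R$ such that $Y_i$ contains no associated prime of the $(i-1)$-th minimal cosyzygy of $R$. We write $\Omega$ for syzygies, $\operatorname{Tr}$ for the Auslander–Bridger transpose, and $M^+=\operatorname{Hom}_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$.

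**Theorem** ([APST, Theorem 4.2]). *Characteristic sequences correspond bijectively to $n$-tilting classes and to $n$-cotilting classes. The sequence $(Y_1,\dots,Y_n)$ corresponds to*
$$\begin{aligned}
\mathcal T&=\{M:\operatorname{Tor}_{i-1}(R/\mathfrak p,M)=0\ \text{ for } 1\le i\le n,\ \mathfrak p\in Y_i\}\\
&=\{M:\operatorname{Ext}^1(\operatorname{Tr}\Omega^{i-1}(R/\mathfrak p),M)=0\ \text{ for } 1\le i\le n,\ \mathfrak p\in Y_i\},\\[4pt]
\mathcal C&=\{M:\operatorname{Ext}^{i-1}(R/\mathfrak p,M)=0\ \text{ for } 1\le i\le n,\ \mathfrak p\in Y_i\}\\
&=\{M:\operatorname{Tor}_1(\operatorname{Tr}\Omega^{i-1}(R/\mathfrak p),M)=0\ \text{ for } 1\le i\le n,\ \mathfrak p\in Y_i\}.
\end{aligned}$$
*If $\mathcal T=T^\perp$ for an $n$-tilting module $T$, then $\mathcal C={}^\perp(T^+)$.*

### Previous proofs

The original proof [APST] settles $n=1$ through classifications of torsion pairs. It then shows by induction on $n$ that cotilting classes are closed under injective envelopes. It constructs cotilting classes using definability and filtrations by pure submodules, and passes to tilting classes by transposes.

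There are several later routes.

- Dao and Takahashi [DT] classify the resolving subcategories of finitely generated modules of finite projective dimension by functions on $\operatorname{Spec}R$.
- Hrbek and Šťovíček [HŠ] use Koszul complexes to classify tilting classes, and cotilting classes of cofinite type, over any commutative ring.
- Angeleri Hügel and Saorín [AS], Hrbek [H], and Hrbek and Nakamura [HN] treat the cotilting side through the classification of compactly generated t-structures [AJS].
- Herbera, Hrbek and Le Gros [HHL] recover the cotilting side from a classification of cotorsion pairs cogenerated by pure-injective modules of finite injective dimension.

To reach *all* tilting and cotilting classes, the proofs known to me rely on two substantial theorems. One says that tilting classes are of finite type. It combines the set-theoretic reduction to countable type in [ŠT] with the Mittag-Leffler methods of [BH] and [BŠ]. The other says that cotilting modules are pure-injective [B1], [Š].

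### What is new

The contribution is the proof, which is simpler in two respects.

1. **The classification is direct.** Sections 2 and 3 deduce it from three general lemmas. There is no separate case $n=1$, and no classification of torsion pairs, resolving subcategories or t-structures. Cotilting modules need no separate construction. A reader who grants the general tilting theory quoted in [APST] can stop after Section 3.

2. **That general theory is not needed either.** Sections 4–6 prove the three lemmas from the definitions. Their statements are known. The main new ingredient is the proof of Lemma B, which takes the place of [ŠT], [BH] and [BŠ]. As far as I know, this argument has not appeared before.

Several ideas are borrowed. The use of functions follows [DT]. Lemma 1 and the computation with transposes are versions of elementary steps in [APST], and are reproved here. Splitting off a residue field in Section 3 is a device of Neeman [N], used in this form in [HN, §2]. The proof of Lemma A follows [B2] for products. For direct limits it condenses the use of Hunter's counting argument [Hu] in [B1] and [Š]; compare also the tree modules of [Ša]. The last step of Lemma B combines a closing-off argument in the style of Kaplansky with the usual Mittag-Leffler approximation. Lemma C follows [AC] and [ET].

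### Textbook facts

Write $E(\mathfrak p)=E(R/\mathfrak p)$ and $k(\mathfrak p)=R_\mathfrak p/\mathfrak pR_\mathfrak p$. Besides basic properties of complexes, Ext and Tor, we use only the following.

**Injective modules** [M, §18]. The $i$-th term of the minimal injective resolution of $M$ is
$$E^i(M)=\bigoplus_\mathfrak p E(\mathfrak p)^{(\mu_i(\mathfrak p,M))},\qquad \mu_i(\mathfrak p,M)=\dim_{k(\mathfrak p)}\operatorname{Ext}^i(R/\mathfrak p,M)_\mathfrak p .$$
Thus $\mathfrak p$ is associated to the $i$-th minimal cosyzygy of $M$ exactly when $\mu_i(\mathfrak p,M)\ne0$. The module $E(\mathfrak p)$ is an injective cogenerator over $R_\mathfrak p$, and each of its elements is killed by a power of $\mathfrak p$. We have $\operatorname{Hom}(R/\mathfrak q,E(\mathfrak p))\ne0$ exactly when $\mathfrak q\subseteq\mathfrak p$.

**Character duality.** The functor $(-)^+$ is exact and faithful, and $M\to M^{++}$ is injective. There is a natural isomorphism $(F\otimes M)^+\cong\operatorname{Hom}(F,M^+)$. For $F$ finitely generated free, there is also a natural isomorphism $\operatorname{Hom}(F,M)^+\cong F\otimes M^+$.

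**Iwamura's lemma** [AR, 1.6–1.7]. Every infinite directed set is the union of a well-ordered chain of directed subsets of smaller cardinality. Hence a class of modules closed under well-ordered direct limits is closed under all direct limits.

## 2. Functions on the spectrum

The rule $Y_i=\{\mathfrak p: f(\mathfrak p)\ge i\}$ identifies chains $Y_1\supseteq\dots\supseteq Y_n$ of specialization closed sets with order-preserving functions $f:\operatorname{Spec}R\to\{0,\dots,n\}$. For such an $f$, put
$$\begin{aligned}
\mathcal T_f&=\{M:\operatorname{Tor}_i(R/\mathfrak p,M)=0\text{ whenever }i<f(\mathfrak p)\},\\
\mathcal C_f&=\{M:\operatorname{Ext}^i(R/\mathfrak p,M)=0\text{ whenever }i<f(\mathfrak p)\}.
\end{aligned}$$
These are the first descriptions of $\mathcal T$ and $\mathcal C$ in the Theorem. Character duality gives
$$M\in\mathcal T_f\iff M^+\in\mathcal C_f,\qquad M\in\mathcal C_f\iff M^+\in\mathcal T_f.\tag{1}$$
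Call $f$ *admissible* if $R\in\mathcal C_f$.

**Lemma 1.**

(a) *$M\in\mathcal C_f$ if and only if $\mu_i(\mathfrak p,M)=0$ whenever $i<f(\mathfrak p)$. In particular, admissible functions correspond exactly to characteristic sequences.*

(b) *An admissible $f$ is determined by $\mathcal C_f$, and also by $\mathcal T_f$.*

*Proof.* (a) The forward implication follows by localizing. Conversely, assume the vanishing and let $i<f(\mathfrak p)$. Each summand $E(\mathfrak q)$ of $E^i(M)$ has $f(\mathfrak q)\le i<f(\mathfrak p)$, so $\mathfrak p\not\subseteq\mathfrak q$. Thus $\operatorname{Hom}(R/\mathfrak p,E^i(M))=0$, and so $\operatorname{Ext}^i(R/\mathfrak p,M)=0$.

(b) Free modules lie in $\mathcal C_f$. So for $d\geq 0$ and $i<f(\mathfrak q)$, dimension shifting gives
$$\operatorname{Ext}^i(R/\mathfrak q,\Omega^dE(\mathfrak p))\cong\operatorname{Ext}^{i-d}(R/\mathfrak q,E(\mathfrak p)),$$
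where negative Ext groups are zero. The right side is nonzero exactly when $i=d$ and $\mathfrak q\subseteq\mathfrak p$. Hence $\Omega^dE(\mathfrak p)\in\mathcal C_f$ if and only if $d\ge f(\mathfrak p)$. So $\mathcal C_f$ determines $f$, and by (1) $\mathcal T_f$ determines $\mathcal C_f$. ∎

## 3. Proof of the Theorem

Given an $n$-cotilting module $C$, put
$$\mathcal D_d=\{M:\operatorname{Ext}^{j}(M,C)=0\text{ for all }j>d\}\qquad(d\ge0).$$
Then ${}^\perp C=\mathcal D_0\subseteq\mathcal D_1\subseteq\dots\subseteq\mathcal D_n=\operatorname{Mod}R$. Each $\mathcal D_d$ is closed under direct sums, summands and extensions. For an exact sequence $0\to A\to X\to B\to0$ with $X\in\mathcal D_d$, we have
$$A\in\mathcal D_d\iff B\in\mathcal D_{d+1}.\tag{2}$$
Applying (2) repeatedly, starting from the $n$-th kernel, gives
$$0\to M\to X^0\to X^1\to\cdots\text{ exact, with all }X^i\in\mathcal D_i\quad\Longrightarrow\quad M\in\mathcal D_0.\tag{3}$$

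The following lemmas are proved in Sections 4–6, independently of the Theorem and of each other.

**Lemma A.** *Each $\mathcal D_d$ is closed under products and direct limits.*

**Lemma B.** *If $T$ is $n$-tilting, then $M\in T^\perp$ if and only if $M^+\in{}^\perp(T^+)$.*

**Lemma C.** *If $\mathcal S$ is a set of finitely generated modules of projective dimension at most $n$, then $\mathcal S^\perp$ is an $n$-tilting class.*

### Step 1. Every $n$-cotilting class is $\mathcal C_f$ for an admissible $f$

Let $C$ be $n$-cotilting and define
$$f(\mathfrak p)=\min\{d:E(\mathfrak p)\in\mathcal D_d\}\in\{0,\dots,n\}.$$
If $\mathfrak p\subseteq\mathfrak q$, then $E(\mathfrak p)$ is an injective $R_\mathfrak q$-module, hence a summand of a power of $E(\mathfrak q)$. So $f$ is order-preserving by Lemma A. We show that ${}^\perp C=\mathcal C_f$. Admissibility then follows from $R\in{}^\perp C$.

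If $M\in\mathcal C_f$, then $E^i(M)\in\mathcal D_i$ for all $i$ by Lemma 1(a). So $M\in{}^\perp C$ by (3).

Conversely, let $M\in{}^\perp C$ and suppose $\mu_d(\mathfrak p,M)\ne0$. By Lemma 1(a), it suffices to prove that $f(\mathfrak p)\le d$.

Let $F$ be a resolution of $R/\mathfrak p$ by finitely generated free modules, and put $X=\operatorname{Hom}(F,M_\mathfrak p)$. Since $M_\mathfrak p$ is obtained from $M$ by direct limits, the terms of $X$ lie in ${}^\perp C$. So if $J$ is a bounded injective resolution of $C$, the map $\operatorname{Hom}(X,C)\to\operatorname{Hom}(X,J)$ is a quasi-isomorphism. As $X$ lives in cohomological degrees $\ge0$, we get
$$H^j\operatorname{Hom}(X,J)=0\qquad(j>0).$$

On the other hand, $X$ is quasi-isomorphic to $\operatorname{Hom}(R/\mathfrak p,E^\bullet(M)_\mathfrak p)$. This is a complex of $k(\mathfrak p)$-vector spaces with nonzero $d$-th cohomology, so it has $k(\mathfrak p)[-d]$ as a direct summand. Since $\operatorname{Hom}(-,J)$ preserves quasi-isomorphisms, $\operatorname{Ext}^{d+j}(k(\mathfrak p),C)=0$ for $j>0$. That is, $k(\mathfrak p)\in\mathcal D_d$.

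Finally, $E(\mathfrak p)$ is the union of its submodules $(0:\mathfrak p^m)$, whose successive quotients are $k(\mathfrak p)$-vector spaces. Lemma A gives $E(\mathfrak p)\in\mathcal D_d$, so $f(\mathfrak p)\le d$.

### Step 2. Every $n$-tilting class is $\mathcal T_g$ for an admissible $g$

Let $T$ be $n$-tilting. Dualizing (T1) and (T3) gives (C1) and (C3) for $T^+$, with $W=R^+$. Lemma B applied to $M=T^{(I)}$ gives (C2). So $T^+$ is $n$-cotilting, and Step 1 gives ${}^\perp(T^+)=\mathcal C_g$ for an admissible $g$. By Lemma B and (1),
$$T^\perp=\{M:M^+\in\mathcal C_g\}=\mathcal T_g.$$

### Step 3. Every admissible $f$ occurs

Let $1\le i\le f(\mathfrak p)$, let $F$ be as in Step 1, and write $(-)^*=\operatorname{Hom}(-,R)$. Put
$$S_{\mathfrak p,i}=\operatorname{Coker}(F_{i-1}^*\to F_i^*)=\operatorname{Tr}\Omega^{i-1}(R/\mathfrak p).$$
Since $\operatorname{Ext}^j(R/\mathfrak p,R)=0$ for $j<i$, the sequence
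$$0\to F_0^*\to\dots\to F_i^*\to S_{\mathfrak p,i}\to0$$
is a free resolution. Thus $\operatorname{pd}S_{\mathfrak p,i}\le n$, and for all $j\ge1$,
$$\operatorname{Ext}^j(S_{\mathfrak p,i},M)\cong\operatorname{Tor}_{i-j}(R/\mathfrak p,M),\qquad \operatorname{Tor}_j(S_{\mathfrak p,i},M)\cong\operatorname{Ext}^{i-j}(R/\mathfrak p,M).$$

Taking $j=1$ gives the second descriptions of $\mathcal T$ and $\mathcal C$ in the Theorem. Taking all $j$ gives $\mathcal T_f=\{S_{\mathfrak p,i}:1\le i\le f(\mathfrak p)\}^\perp$. By Lemma C, $\mathcal T_f=T^\perp$ for some $n$-tilting $T$. For any such $T$, the function $g$ of Step 2 equals $f$ by Lemma 1(b). Hence $\mathcal C_f={}^\perp(T^+)$ is an $n$-cotilting class.

So $f\mapsto\mathcal T_f$ and $f\mapsto\mathcal C_f$ send admissible functions to $n$-tilting and $n$-cotilting classes, respectively. Both maps are surjective by Steps 1 and 2, and injective by Lemma 1(b). ∎

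## 4. Proof of Lemma A

**Products.** Let $M\in{}^\perp C$. Then $\operatorname{Hom}(M,-)$ keeps the sequence (C3) exact, so every map $M\to W$ lifts to $C_0$. Hence the canonical map $M\to C^{\operatorname{Hom}(M,C)}$ is injective. Every map $M\to C$ extends along it, so by (C2) its cokernel lies in ${}^\perp C$.

Iterating, we see that each module in ${}^\perp C$ has a coresolution by powers of $C$. A product of such coresolutions is again one, so (3) shows that $\mathcal D_0$ is closed under products. Closure passes from $\mathcal D_d$ to $\mathcal D_{d+1}$ by (2): write each factor as a quotient of a free module, and take the product of these short exact sequences.

**Direct limits.** We use descending induction on $d$, the case $d\ge n$ being trivial. Assume that $\mathcal D_{d+1}$ is closed under direct limits. By Iwamura's lemma, it suffices to consider $L=\varinjlim_{\alpha<\kappa}M_\alpha$, where $\kappa$ is a limit ordinal and all $M_\alpha\in\mathcal D_d$. Since $L\in\mathcal D_{d+1}$, we need only show that $\operatorname{Ext}^{d+1}(L,C)=0$.

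Choose an infinite cardinal $\lambda_0$ bounding $|R|$, $|C|$, $|\kappa|$ and all $|M_\alpha|$. Put $\lambda_{\alpha+1}=2^{\lambda_\alpha}$, take suprema at limit ordinals, and let $\lambda=\sup_{\alpha<\kappa}\lambda_\alpha$. With $\mathcal P$ denoting the power set, define
$$\Pi_\alpha=\prod_{\alpha\le\beta<\kappa}M_\beta^{\,\mathcal P(\lambda_\beta)}\in\mathcal D_d .$$
The direct limit of the $\Pi_\alpha$ under the projections is $\Pi_0/B$, where
$$B=\bigcup_{\alpha<\kappa}\ \prod_{\beta<\alpha}M_\beta^{\,\mathcal P(\lambda_\beta)} .$$
The $\alpha$-th member of this union has at most $2^{\lambda_\alpha}\le\lambda$ elements. So $|B|\le\lambda$, and $B$ has a free resolution whose terms have rank at most $\lambda$. Since $\operatorname{Ext}^{d+1}(\Pi_0,C)=0$, it follows that
$$|\operatorname{Ext}^{d+1}(\Pi_0/B,C)|\le|\operatorname{Ext}^d(B,C)|\le|C|^\lambda\le2^\lambda.\tag{4}$$

We now embed $2^\lambda$ copies of $L$ in $\Pi_0/B$. Consider the pairs $(\alpha,A)$, where $\alpha<\kappa$ and $A$ is a finite subset of $\mathcal P(\lambda)$ such that the sets $a\cap\lambda_\alpha$, for $a\in A$, are distinct. For each finite $A$ this holds for all large $\alpha$. So the pairs form a directed set under the componentwise order.

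For each pair, define a map $M_\alpha^{(A)}\to\Pi_\alpha$ as follows. An element $m$ of the $a$-th summand goes to the family whose entry at $(\beta,a\cap\lambda_\beta)$ is the image of $m$ in $M_\beta$, for each $\beta\ge\alpha$, and whose other entries are zero. Projection to the coordinates $(\alpha,a\cap\lambda_\alpha)$, for $a\in A$, is a left inverse. So the cokernel is a summand of $\Pi_\alpha$ and lies in $\mathcal D_d$.

These maps are compatible with enlarging $(\alpha,A)$. Their direct limit is an exact sequence
$$0\to L^{(\mathcal P(\lambda))}\to\Pi_0/B\to Z\to0,$$
with $Z\in\mathcal D_{d+1}$ by the inductive hypothesis. Hence $\operatorname{Ext}^{d+1}(\Pi_0/B,C)$ maps onto $\operatorname{Ext}^{d+1}(L,C)^{\mathcal P(\lambda)}$. If $\operatorname{Ext}^{d+1}(L,C)$ were nonzero, this power would have at least $2^{2^\lambda}$ elements, contradicting (4). ∎

## 5. Proof of Lemma B

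By character duality,
$$\operatorname{Ext}^i(M^+,T^+)\cong\operatorname{Tor}_i(T,M^+)^+\cong\operatorname{Ext}^i(T,M^{++}).\tag{5}$$

Fix a bounded free resolution $P\to T$, which exists by (T1) and Eilenberg's trick, and fix a basis of each $P_i$. In this section, a *subcomplex* of $P$ always means one spanned by basis elements. A complex of free modules is *finite* if its total rank is finite. Every finite subset of $P$ lies in a finite subcomplex. We write $\partial$ for differentials and $H^i(Q,N)$ for $H^i\operatorname{Hom}(Q,N)$.

Let $U=(T^0\to\dots\to T^r)$ be the complex from (T3), with $T^0$ in degree $0$. The map $R\to U$ induces a natural chain map $\iota:Q\to Q\otimes U$ for every complex $Q$.

**The homotopy.** By (T2), the terms of the bounded complex $P\otimes U$ lie in $T^\perp$. Therefore $\operatorname{Hom}(T,P\otimes U)\to\operatorname{Hom}(P,P\otimes U)$ is a quasi-isomorphism. So $\iota:P\to P\otimes U$ is homotopic to a chain map that factors through $P\to T$. Such a map vanishes on $P_i$ for $i\geq 1$. Thus there is a map $h:P\to P\otimes U$ of homological degree $1$ with
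$$\iota=\partial h+h\partial\quad\text{on }P_i,\text{ for all }i\ge1.\tag{6}$$

For subcomplexes of $P$, write $Q\prec Q'$ if $Q\subseteq Q'$ and $h(Q)\subseteq Q'\otimes U$. Each element of $P\otimes U$ involves only finitely many basis elements of $P$. So for every finite $Q$ there is a finite $Q'$ with $Q\prec Q'$.

**Claim.** *Let $N\in T^\perp$, $i\ge1$ and $Q\prec Q'$. Then both natural maps*
$$H^i(Q',N)\to H^i(Q,N)\qquad\text{and}\qquad H^i(P/Q',N)\to H^i(P/Q,N)$$
*are zero.*

Since $N\in T^\perp$, the functor $\operatorname{Hom}(-,N)$ keeps (T3) exact. In other words, $\operatorname{Hom}(U,N)\to N$ is a surjective quasi-isomorphism. For any bounded complex $G$ of free modules, so is
$$\operatorname{Hom}(G\otimes U,N)\cong\operatorname{Hom}(G,\operatorname{Hom}(U,N))\longrightarrow\operatorname{Hom}(G,N).$$
A surjective quasi-isomorphism is surjective on cocycles. So every cocycle $z:G_i\to N$ equals $\tilde z\iota$ for some cocycle $\tilde z$ on $G\otimes U$.

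Take $G=Q'$. By (6), $z=\tilde z(\partial h+h\partial)=(\tilde zh)\partial$ on $Q_i$. So the first map is zero.

Take $G=P/Q'$, and regard $\tilde z$ as a cocycle on $P\otimes U$ that vanishes on $Q'\otimes U$. Again $z=(\tilde zh)\partial$, now on $P_i$, and $\tilde zh$ vanishes on $Q$. So the second map is zero. This proves the Claim.

**Suppose $M\in T^\perp$.** For $i\ge1$, take the direct limit over the finite subcomplexes $Q$ of $P$:
$$\operatorname{Tor}_i(T,M^+)=\varinjlim_Q H_i(Q\otimes M^+)\cong\varinjlim_Q H^i(Q,M)^+.$$
This is zero by the first part of the Claim. So $M^+\in{}^\perp(T^+)$ by (5).

**Suppose $M^+\in{}^\perp(T^+)$.** Then $M^{++}\in T^\perp$ by (5). Let $z:P_i\to M$ be a cocycle with $i\ge1$. We must show that it is a coboundary.

Consider the pairs $(Q,y)$ with $Q\prec Q$ and $y:Q_{i-1}\to M$ such that $y\partial=z$ on $Q_i$. Order them by extension. Zorn's lemma gives a maximal pair $(Q,y)$, and it suffices to show that $Q=P$.

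Suppose $Q\neq P$. By adding finitely many basis elements at a time, choose subcomplexes
$$Q=Q^0=Q^1\prec Q^2\prec Q^3\prec\cdots$$
with $Q^2\ne Q$ and each $Q^k/Q$ finite. Their union $Q^\infty$ satisfies $Q^\infty\prec Q^\infty$. We construct maps $y_k:P_{i-1}\to M$, for $k\ge1$, such that
$$y_k\partial=z\ \text{ on }Q^k,\qquad y_{k+1}=y_k\ \text{ on }Q^{k-1}.$$

Let $y_1$ be $y$, extended by zero on the remaining basis elements. Given $y_k$, the cocycle $w=z-y_k\partial$ vanishes on $Q^k$. Regard $w$ as taking values in $M^{++}$. By the second part of the Claim, it is then a coboundary on $P/Q^{k-1}$, and hence on the finite complex $G=Q^{k+1}/Q^{k-1}$. Because $G$ is finite, the map
$$H^i(G,M)\to H^i(G,M^{++})\cong H^i(G,M)^{++}$$
is the canonical embedding. So $w=u\partial$ on $G$ for some $u:G_{i-1}\to M$. Extend $u$ to $P_{i-1}$ by zero on all other basis elements, and put $y_{k+1}=y_k+u$. This map has both required properties.

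The $y_k$ all agree with $y$ on $Q$, and they are eventually constant on each $Q^j$. Their eventual values define a pair $(Q^\infty,y_\infty)$ that strictly extends $(Q,y)$, a contradiction. Hence $Q=P$, and $M\in T^\perp$. ∎

## 6. Proof of Lemma C

Put $\mathcal T=\mathcal S^\perp$. Without changing $\mathcal T$, enlarge $\mathcal S$ so that it contains $R$ and a finitely generated syzygy of each of its members. Then $\mathcal T=\{M:\operatorname{Ext}^1(\mathcal S,M)=0\}$. This class is closed under direct sums and cosyzygies, and contains all $n$-th cosyzygies.

Let $\mathcal A=\{A:\operatorname{Ext}^1(A,\mathcal T)=0\}$. It contains $\mathcal S$ and is closed under direct sums and extensions. By dimension shifting, every $A\in\mathcal A$ satisfies $\operatorname{Ext}^{>0}(A,\mathcal T)=0$ and $\operatorname{pd}A\le n$.

Given $A\in\mathcal A$, put $A_0=A$ and form successive extensions
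$$0\to A_m\to A_{m+1}\to\bigoplus_{S\in\mathcal S}S^{(\operatorname{Ext}^1(S,A_m))}\to0,$$
where the class of the extension has component $\xi$ at the summand indexed by $\xi$. The maps $\operatorname{Ext}^1(S,A_m)\to\operatorname{Ext}^1(S,A_{m+1})$ are then zero for $S\in\mathcal S$. Since $\operatorname{Ext}^1(S,-)$ commutes with direct limits, $A'=\bigcup_mA_m$ lies in $\mathcal T$.

Moreover $A'/A\in\mathcal A$. Indeed, given an extension of $A'/A$ by $N\in\mathcal T$, any section over $A_m/A$ extends to $A_{m+1}/A$, because $\operatorname{Ext}^1(A_{m+1}/A_m,N)=0$. The union of these sections splits the extension.

So $A$ embeds in a module of $\mathcal A\cap\mathcal T$ with cokernel in $\mathcal A$. Doing this $n$ times gives an exact sequence
$$0\to A\to T_A^0\to\dots\to T_A^{n-1}\to T_A^n\to0\tag{7}$$
with all terms in $\mathcal A$, and with $T_A^j\in\mathcal T$ for $j<n$. Also $T_A^n\in\mathcal T$, since $\operatorname{Ext}^1(S,T_A^n)\cong\operatorname{Ext}^{n+1}(S,A)=0$ for $S\in\mathcal S$.

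Put $T=\bigoplus_{A\in\mathcal S}\bigoplus_{j=0}^nT_A^j$. Then $T\in\mathcal A\cap\mathcal T$, which gives (T1), (T2) and $\mathcal T\subseteq T^\perp$. Sequence (7) for $A=R$ gives (T3). Finally, if $M\in T^\perp$, then (7) gives
$$\operatorname{Ext}^i(A,M)\cong\operatorname{Ext}^{i+n}(T_A^n,M)=0\qquad(A\in\mathcal S,\ i\ge1).$$
So $T^\perp=\mathcal T$. ∎

## References

[AC] L. Angeleri Hügel, F. U. Coelho, *Infinitely generated tilting modules of finite projective dimension*, Forum Math. 13 (2001), 239–250.

[AJS] L. Alonso Tarrío, A. Jeremías López, M. Saorín, *Compactly generated t-structures on the derived category of a Noetherian ring*, J. Algebra 324 (2010), 313–346.

[APST] L. Angeleri Hügel, D. Pospíšil, J. Šťovíček, J. Trlifaj, *Tilting, cotilting, and spectra of commutative noetherian rings*, Trans. Amer. Math. Soc. 366 (2014), 3487–3517; arXiv:1203.0907.

[AR] J. Adámek, J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.

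[AS] L. Angeleri Hügel, M. Saorín, *t-Structures and cotilting modules over commutative noetherian rings*, Math. Z. 277 (2014), 847–866.

[B1] S. Bazzoni, *Cotilting modules are pure-injective*, Proc. Amer. Math. Soc. 131 (2003), 3665–3672.

[B2] S. Bazzoni, *A characterization of n-cotilting and n-tilting modules*, J. Algebra 273 (2004), 359–372.

[BH] S. Bazzoni, D. Herbera, *One dimensional tilting modules are of finite type*, Algebr. Represent. Theory 11 (2008), 43–61.

[BŠ] S. Bazzoni, J. Šťovíček, *All tilting modules are of finite type*, Proc. Amer. Math. Soc. 135 (2007), 3771–3781.

[DT] H. Dao, R. Takahashi, *Classification of resolving subcategories and grade consistent functions*, Int. Math. Res. Not. 2015, 119–149.

[ET] P. C. Eklof, J. Trlifaj, *How to make Ext vanish*, Bull. London Math. Soc. 33 (2001), 41–51.

[H] M. Hrbek, *Compactly generated t-structures in the derived category of a commutative ring*, arXiv:1806.00078.

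[HHL] D. Herbera, M. Hrbek, G. Le Gros, *Cotorsion pairs and Tor-pairs over commutative noetherian rings*, arXiv:2411.04514.

[HN] M. Hrbek, T. Nakamura, *Telescope conjecture for homotopically smashing t-structures over commutative noetherian rings*, arXiv:1907.11030.

[HŠ] M. Hrbek, J. Šťovíček, *Tilting classes over commutative rings*, arXiv:1701.05534.

[Hu] R. H. Hunter, *Balanced subgroups of abelian groups*, Trans. Amer. Math. Soc. 215 (1976), 81–98.

[M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[N] A. Neeman, *The chromatic tower for D(R)*, Topology 31 (1992), 519–532.

[Š] J. Šťovíček, *All n-cotilting modules are pure-injective*, Proc. Amer. Math. Soc. 134 (2006), 1891–1897.

[Ša] J. Šaroch, *Approximations and Mittag-Leffler conditions: the tools*, Israel J. Math. 226 (2018), 737–756.

[ŠT] J. Šťovíček, J. Trlifaj, *All tilting modules are of countable type*, Bull. London Math. Soc. 39 (2007), 121–132.
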